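\documentclass[12pt, leqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\psl}{\mathfrak{psl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\spe}{\mathfrak{spe}}
\newcommand{\psq}{\mathfrak{psq}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ve}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\DeclareMathOperator{\ab}{ab}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
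\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Abelian subalgebras of superalgebras]{Abelian subalgebras of maximal dimension in simple finite dimensional Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Simple Lie superalgebras, abelian subalgebras, commutative sets of roots, intersecting families}
\subjclass[2020]{Primary 17B05; Secondary 17B22, 05D05}

\begin{abstract}
We determine the maximal dimension of an abelian subalgebra in every complex simple finite dimensional Lie superalgebra.
\end{abstract}
\maketitle

\section{Introduction}

The question of how large an abelian subalgebra can be is one of the oldest in Lie theory. Schur \cite{S} proved that a space of commuting $n\times n$ matrices has dimension at most $\lfloor n^2/4\rfloor+1$, and Malcev \cite{M} answered the question for all complex simple Lie algebras. In types $A$, $C$ and $D$ the maximum is attained by the nilradical of a cominuscule parabolic subalgebra. More recently Malcev's theorem has been carried over to reductive Lie algebras in positive characteristic, where it is the starting point for the study of varieties of elementary subalgebras \cite{CFP,PS}.

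Much less is known for Lie superalgebras. Wang and Liu \cite{WL} extended Schur's theorem to $\gl(m|n)$. Grantcharov and Yakimov \cite{GY} classified the parabolic subalgebras with abelian nilradical in all simple Lie superalgebras. Renforth \cite{R} enumerated the abelian ideals of Borel subalgebras in the basic classical case. The last two works treat special classes of abelian subalgebras and do not bound the others. We know of no earlier determination of the maximal dimension for the orthosymplectic, periplectic, exceptional or Cartan type superalgebras.

In this paper we solve Malcev's problem for the whole of Kac's list \cite{K}. An \emph{abelian subalgebra} of $\g$ is a $\Z/2\Z$-graded subspace $\fa$ with $[\fa,\fa]=0$. Let $\ab(\g)$ be the largest value of $\dim\fa=\dim\fa_{\bar0}+\dim\fa_{\bar1}$, and set
\[
c_n:=\binom{n}{\lfloor n/2\rfloor}.
\]

\begin{theorem}\label{main}
For the complex simple finite dimensional Lie superalgebras which are not Lie algebras, $\ab(\g)$ is as follows.
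\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{ll|l}
\g & & \ab(\g)\\ \hline
\fsl(m|n) & m\ne n & \lfloor (m+n)^2/4\rfloor\\
\psl(n|n) & n\ge2 & n^2\\
\osp(2m|2n) & m,n\ge1 & \binom{m+n}{2}+n\\
\osp(2m+1|2n) & m,n\ge1 & \binom{m+n}{2}+n+1\\
\osp(1|2n) & n\ge 1 & \binom{n+1}{2}\\
D(2,1;\alpha),\ G(3),\ F(4) & & 4,\ 7,\ 10\\
\spe(n) & n\ge3 & \binom{n+1}{2}\\
\psq(n) & n\ge3 & 2\lfloor n^2/4\rfloor\\
W(n) & n\ge2 & n2^{n-1}-c_n\\
S(n) & n\ge3 & (n-1)2^{n-1}-c_n+1\\
S'(n) & n\ge4 \text{ even} & (n-1)2^{n-1}-c_n+1\\
H(n) & n\ge5 & 2^{n-1}-c_{n-1}-1
\end{array}
\]
\end{theorem}

The rows for $\fsl$, $\psl$ and $\psq$ are close variants of Schur's theorem and of \cite{WL}. We include short proofs but claim no novelty for them.

The superalgebras of Cartan type behave differently from the classical ones. The ratio $\ab(\g)/\dim\g$ tends to $1/4$ along the classical series and to $1/2$ along the series of Cartan type. For $W(n)$ with $n\geq 3$ and for $H(n)$, no cominuscule nilradical has maximal dimension. The maximum may also be attained by a single subalgebra, which never happens in a simple Lie algebra:

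\begin{theorem}\label{unique}
For odd $n\ge5$, each of $W(n)$ and $S(n)$ has exactly one abelian subalgebra of maximal dimension.
\end{theorem}

Apart from this case, we do not classify the subalgebras of maximal dimension up to conjugacy.

Our approach starts from the main idea of \cite{GY}, which is a super version of Malcev's method. A sum of root spaces is abelian exactly when its set of roots is sum-free, provided that sums are computed in a large enough weight lattice. The Borel fixed point theorem lets us apply this idea to arbitrary abelian subalgebras, and for the classical superalgebras nothing more is needed. We treat these in Sections \ref{basic} and \ref{strange}.

In Cartan type the root spaces are large, and the extremal subalgebras can meet them in proper subspaces. In Section \ref{Cartan} we attach to a Borel stable abelian subalgebra a family of subsets of $\{1,\dots,n\}$. For $W(n)$ and $S(n)$ any two of its members have at least three common elements. For $H(n)$ any two members have symmetric difference of size at most $n-2$. Theorems of Katona \cite{Ka} and Kleitman \cite{Kl} then give sharp bounds. One proposition needed for $H(n)$ is proved in the Appendix.

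The two degeneration techniques that we use are not new. Borel fixed points were applied to extremal problems for subspaces in \cite{DKK,W}. Leading monomials were used to relate subspaces of a Grassmann algebra to intersecting families in \cite{DZ,SW}.

We close the introduction with some notation. We name the superalgebras as in \cite{GY}, except that the simple periplectic superalgebra is written $\spe(n)$. Thus $S'(n)$ is Kac's $\widetilde S(n)$. We write $[n]=\{1,\dots,n\}$, $I^c=[n]\setminus I$, and $I\triangle J$ for the symmetric difference. From \cite{M} we use the values
\[
\ab(\fsl(2))=1,\quad \ab(\so(5))=\ab(G_2)=3,\quad \ab(\so(7))=5,\quad \ab(\fsp(2n))=\tbinom{n+1}{2}.
\]

\section{Stable abelian subalgebras and commutative sets of roots}

This section collects the reductions and the combinatorial facts used in the rest of the paper.

\subsection{Stable abelian subalgebras.}

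\begin{lemma}\label{borel}
Let a connected solvable algebraic group $B$ act on a finite dimensional Lie superalgebra $\g$ by automorphisms, and let $\fa\subset\g$ be an abelian subalgebra. Then $\g$ has a $B$-stable abelian subalgebra of the same dimension as $\fa$. If $B$ preserves a $\Z$-grading of $\g$ and $\fa$ is graded, then it can be chosen graded, with the same dimension as $\fa$ in every degree.
\end{lemma}

\noindent{\bf Proof.}
The abelian subalgebras with prescribed dimensions of the homogeneous components form a closed $B$-stable subset of a product of Grassmannians. If this subset is nonempty, it has a $B$-fixed point by Borel's theorem.
\hfill$\square$

\subsection{Commutative sets of roots.}\label{comm}
Let $\g$ be classical. We let a connected reductive group $G$ act on $\g$ as follows. For $\fsl(m|n)$ and $\psl(n|n)$ it is the group of even invertible matrices. For $\spe(n)$ and $\psq(n)$ it is $GL(n)$. In the other cases it is the connected group with Lie algebra $\ad\g_{\bar0}$. Fix a Borel subgroup $B\subset G$ and a maximal torus $T\subset B$. Let $\h$ be the zero weight space of $T$ in $\g$, and let $\Delta$ be the set of nonzero weights, which we call roots. All sums of roots are taken in the weight lattice of $T$, as is done for $\psl(3|3)$ in \cite{GY}.

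If $\g\ne\psq(n)$, then $\h$ is even, the root spaces $\g^\alpha$ are one dimensional, and for $\alpha,\beta\in\Delta$
\begin{equation}\label{bracket}
[\g^\alpha,\g^\beta]\ne0\quad\Longleftrightarrow\quad\alpha+\beta\in\Delta\cup\{0\}.
\end{equation}
For $\fsl$, $\psl$ and $\spe$ this is read off from products of matrix units. For the other superalgebras see \cite[Proposition 2.5.5]{K}.

\begin{definition}
A subset $\Phi\subset\Delta$ is \emph{commutative} if $\alpha+\beta\notin\Delta\cup\{0\}$ for all $\alpha,\beta\in\Phi$, the case $\alpha=\beta$ included.
\end{definition}

A commutative set spans an abelian subalgebra. The next lemma is the converse that we need.

\begin{lemma}\label{roots}
Let $\fa$ be a $B$-stable abelian subalgebra of a classical simple Lie superalgebra $\g$.

(i) $\fa\cap\h_{\bar0}$ is central in $\g_{\bar0}$. If it is nonzero, then $\g$ is $\fsl(m|n)$ or $\osp(2|2n)$, and $\fa\subset\g_{\bar0}$.

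(ii) If $\g\ne\psq(n)$, then $\fa=(\fa\cap\h)\oplus\bigoplus_{\alpha\in\Phi}\g^\alpha$ for a commutative set $\Phi$.
\end{lemma}

\noindent{\bf Proof.}
Let $h\in\fa\cap\h_{\bar0}$, and let $e_\alpha\in\g_{\bar0}$ be a positive root vector. Then $[h,e_\alpha]\in\fa$, so $\alpha(h)^2e_\alpha=[h,[h,e_\alpha]]=0$. Hence $h$ is central in $\g_{\bar0}$. The center of $\g_{\bar0}$ is nonzero only for the two listed series. There it is one dimensional, and its nonzero elements act invertibly on $\g_{\bar1}$. This proves (i). Part (ii) follows from the $T$-stability of $\fa$ and \eqref{bracket}.
\hfill$\square$

\begin{lemma}\label{typeA}
The largest size of a commutative subset of $\{\ve_i-\ve_j\mid 1\le i\ne j\le N\}$ is $\lfloor N^2/4\rfloor$.
\end{lemma}

\noindent{\bf Proof.}
A set of such roots is commutative if and only if no index occurs both with a plus sign and with a minus sign. So the maximum is $\max_p p(N-p)$.
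\hfill$\square$

\medskip
The orthosymplectic and periplectic series can be handled together. Let $X=\{\pm1,\dots,\pm r\}$ and $\ve_{-i}=-\ve_i$. For a nonempty subset $Z\subset X$ set
\[
\Delta(Z)=\{\ve_a+\ve_b\mid a,b\in X,\ |a|\ne|b|\}\sqcup\{2\ve_a\mid a\in Z\},
\]
and let $z$ be the number of $i\in[r]$ such that $Z$ meets $\{\pm i\}$.

\begin{lemma}\label{graph}
The largest size of a commutative subset of $\Delta(Z)$ is $\binom r2+z$.
\end{lemma}

\noindent{\bf Proof.}
Form $Y\subset X$ by choosing one element of each pair $\{\pm i\}$, in $Z$ whenever possible. The roots $\ve_a+\ve_b$ with $a,b\in Y$ form a commutative set $\Phi_Y$ of size $\binom r2+z$.

Now let $\Phi$ be any commutative set. View it as a graph on $X$ with an edge $\{a,b\}$, possibly a loop, for each $\ve_a+\ve_b\in\Phi$. Call $i\in[r]$ \emph{two-sided} if both $i$ and $-i$ lie on edges. If $\{i,b\}$ and $\{-i,c\}$ are edges, then $\ve_b+\ve_c\notin\Delta(Z)\cup\{0\}$, which forces $b=c\notin Z$. So for a two-sided $i$, the only edges at $\pm i$ are $\{i,b\}$ and $\{-i,b\}$ for a single $b\notin Z$. The vertex $b$ lies on two edges, so $|b|$ is not two-sided. In particular there is no loop at $\pm b$.

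Let $s$ be the number of indices which are not two-sided. If $s=r$, then $|\Phi|\le\binom r2+z$. Otherwise $1\le s\le r-1$ and
\[
|\Phi|\le f(s):=2(r-s)+\tbinom s2+\min(z,s-1).
\]
Since $z\ge1$, the function $f$ is nondecreasing for $s\ge1$. Finally,
\[
f(r-1)=\tbinom r2+3-r+\min(z,r-2)\le\tbinom r2+z,
\]
both for $r=2$ and for $r\ge3$.
\hfill$\square$

\subsection{Families of sets.}
A family of subsets of $[n]$ is \emph{$t$-intersecting} if any two of its members, equal or not, have at least $t$ common elements. We need the following special cases of two classical theorems.

\begin{theorem}\label{KK}
Let $n\ge3$.

(i) \textup{(Katona \cite{Ka})} A $3$-intersecting family of subsets of $[n]$ has at most $2^{n-1}-c_n$ members. For $n=2k+1$, equality holds only for the family of all subsets of size at least $k+2$.

(ii) \textup{(Kleitman \cite{Kl})} If $|I\triangle J|\le n-2$ for all members $I,J$ of a family of subsets of $[n]$, then the family has at most $2^{n-1}-c_{n-1}$ members.
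\end{theorem}

The bound in (ii) is attained by the $2$-intersecting family
\begin{equation}\label{K2}
\{I\subset[n]\mid |I\cap[2r]|\ge r+1\},\qquad r=\lfloor n/2\rfloor .
\end{equation}

\section{Abelian subalgebras of basic classical Lie superalgebras}\label{basic}

In the proofs of this section $\fa$ is a $B$-stable abelian subalgebra, and $\Phi$ is its commutative set of roots from Lemma \ref{roots}. By Lemma \ref{borel} it is enough to bound $\dim\fa$.

\subsection{$\g=\fsl(m|n)$, $m\ne n$, and $\g=\psl(n|n)$.}

\begin{theorem}\label{thm-sl}
$\ab(\fsl(m|n))=\lfloor(m+n)^2/4\rfloor$ for $m\neq n$, and $\ab(\psl(n|n))=n^2$.
\end{theorem}

\noindent{\bf Proof.}
The set $\Delta$ is the one in Lemma \ref{typeA}, with $N=m+n$ and $N=2n$ respectively. This gives the lower bound, and also the upper bound when $\fa\cap\h=0$. If $\fa\cap\h\ne0$, then $\g=\fsl(m|n)$, $mn\ge2$, and $\fa\subset\g_{\bar0}$. Hence
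\[
\dim\fa\le1+\lfloor m^2/4\rfloor+\lfloor n^2/4\rfloor\le\lfloor(m+n)^2/4\rfloor .
\]
\hfill$\square$

\subsection{$\g=\osp(M|2n)$.}
Let $m=\lfloor M/2\rfloor$, $r=m+n$, and $Z=\{\pm(m+1),\dots,\pm r\}$. Then $\Delta=\Delta(Z)$ for even $M$, and $\Delta=\Delta(Z)\sqcup\{\ve_a\mid a\in X\}$ for odd $M$.

\begin{theorem}\label{thm-osp}
$\ab(\osp(M|2n))$ equals $\binom r2+n+1$ if $M$ is odd and $M\ge3$. It equals $\binom r2+n$ otherwise.
\end{theorem}

\noindent{\bf Proof.}
If $\fa\cap\h\ne0$, then $M=2$ and $\dim\fa\le1+\binom{n+1}2\le\binom r2+n$. So assume that $\dim\fa=|\Phi|$. For even $M$ the theorem is now Lemma \ref{graph}.

Let $M$ be odd. By the same lemma $|\Phi\cap\Delta(Z)|\le\binom r2+n$. The sum $\ve_a+\ve_b$ lies in $\Delta\cup\{0\}$ unless $a=b\notin Z$. So $\Phi$ contains at most one root $\ve_a$, and none if $m=0$. The bounds are attained by $\Phi_Y$ with $Y=[r]$, to which we add $\ve_1$ when $m\ge1$.
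\hfill$\square$

\subsection{$\g=D(2,1;\alpha)$, $G(3)$ and $F(4)$.}

\begin{theorem}\label{thm-exc}
$\ab(D(2,1;\alpha))=4$, $\ab(G(3))=7$ and $\ab(F(4))=10$.
\end{theorem}

\noindent{\bf Proof.}
In all three cases $\dim\fa=|\Phi|$. The root system of $D(2,1;\alpha)$ is that of $\osp(4|2)$, so the first value follows from Lemma \ref{graph}.

For $G(3)$ and $F(4)$ we have $\g_{\bar0}=\mathfrak k\oplus\fsl(2)$, with $\mathfrak k=G_2$ and $\mathfrak k=\so(7)$ respectively. Let $\gamma$ be the positive root of $\fsl(2)$. Let $\Sigma$ consist of the six short roots of $G_2$, respectively of the eight weights $\frac12(\pm\ve_1\pm\ve_2\pm\ve_3)$. The odd roots are $\sigma\pm\gamma/2$ with $\sigma\in\Sigma$, together with $\pm\gamma/2$ for $G(3)$. The roots $\pm\gamma/2$ do not belong to $\Phi$, because their doubles are roots.

Set $\Sigma^\pm=\{\sigma\in\Sigma\mid\sigma\pm\gamma/2\in\Phi\}$. By $B$-stability $\Sigma^-\subset\Sigma^+$. As $\gamma$ is a root, $\Sigma^+$ contains no two opposite elements. The sum of two distinct elements of $\Sigma$ is zero or a root of $\mathfrak k$. So if $\sigma\in\Sigma^-$, then $\Sigma^+=\Sigma^-=\{\sigma\}$. In either case $|\Sigma^+|+|\Sigma^-|\le|\Sigma|/2$, and
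\[
|\Phi|\le\ab(\mathfrak k)+1+|\Sigma|/2 .
\]
The right hand side is $7$ for $G(3)$ and $10$ for $F(4)$.

Let $\beta_1,\beta_2$ be the short and long simple roots of $G_2$. The bounds are attained by the commutative sets
\begin{gather*}
\{2\beta_1+\beta_2,\ 3\beta_1+\beta_2,\ 3\beta_1+2\beta_2,\ \gamma\}\sqcup\{\sigma+\gamma/2\mid\sigma=\beta_1,\ \beta_1+\beta_2,\ 2\beta_1+\beta_2\},\\
\{\ve_1,\ \ve_1\pm\ve_2,\ \ve_1\pm\ve_3,\ \gamma\}\sqcup\{\tfrac12(\ve_1\pm\ve_2\pm\ve_3+\gamma)\}.
\end{gather*}
\hfill$\square$

\section{Abelian subalgebras of strange classical Lie superalgebras}\label{strange}

We keep the notation of \S\ref{comm}, and $\fa$ is again a $B$-stable abelian subalgebra. By Lemma \ref{roots}, $\fa\cap\h_{\bar0}=0$.

\subsection{$\g=\spe(n)$.}

\begin{theorem}\label{thm-spe}
$\ab(\spe(n))=\binom{n+1}2$ for $n\ge3$.
\end{theorem}

\noindent{\bf Proof.}
Here $\Delta=\Delta(Z)$ with $r=n$ and $Z=[n]$. Apply Lemmas \ref{roots} and \ref{graph}.
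\hfill$\square$

\subsection{$\g=\psq(n)$.}
We identify both $\g_{\bar0}$ and $\g_{\bar1}$ with the space of traceless $n\times n$ matrices. Two odd elements $x,y$ commute if and only if $xy+yx$ is scalar. All other brackets are matrix commutators.

\begin{theorem}\label{thm-psq}
$\ab(\psq(n))=2\lfloor n^2/4\rfloor$ for $n\ge3$.
\end{theorem}

\noindent{\bf Proof.}
The even and odd matrices supported in an off-diagonal block of size $\lfloor n/2\rfloor\times\lceil n/2\rceil$ give the lower bound.

Since $n\ge3$, neither $\fa_{\bar0}$ nor $\fa_{\bar1}$ contains two off-diagonal matrix units of the form $E_{ij}$, $E_{jk}$. By Lemma \ref{typeA}, each of them contains at most $\lfloor n^2/4\rfloor$ off-diagonal matrix units. This proves the theorem when $\fa\cap\h_{\bar1}=0$.

Suppose that $0\ne x\in\fa\cap\h_{\bar1}$. Then $x^2$ is a nonzero scalar and $\tr x=0$. So $n$ is even and $x$ has two eigenspaces of dimension $n/2$. For every $y\in\fa\cap\h_{\bar1}$ the product $xy$ is scalar, so $y\in\C x$ and $\dim\fa_{\bar1}\le n^2/4+1$. The space $\fa_{\bar0}$ preserves the eigenspaces of $x$. Hence $\dim\fa_{\bar0}\le2\lfloor n^2/16\rfloor\le n^2/4-1$.
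\hfill$\square$

\section{Abelian subalgebras of Cartan type Lie superalgebras}\label{Cartan}

\subsection{$\g=W(n)$ and $\g=S(n)$.}\label{WS}
Let $\Lambda=\bigoplus_d\Lambda^d$ be the Grassmann algebra on $\xi_1,\dots,\xi_n$, with monomial basis $\xi_I$, $I\subset[n]$. The superalgebra $W(n)$ consists of the derivations $X=\sum f_i\partial_i$, and $S(n)$ is the kernel of the divergence $\dv X=\sum(-1)^{|f_i|}\partial_if_i$. We write $W^d$ and $S^d$ for the subspaces with coefficients in $\Lambda^d$. For homogeneous $X$ and $g\in\Lambda$,
\begin{equation}\label{div}
X(g)=\pm\big(\dv(gX)-g\dv X\big).
\end{equation}

We begin with the construction of the extremal subalgebras. Let $p$ be the largest odd number not exceeding $n$. Let $\cI$ be the ideal of $\Lambda$ spanned by the $\xi_I$ with $|I\cap[p]|>p/2$. Then $\cI^2=0$ and $\dim\cI=2^{n-1}$. Set
\[
\fa_W=\Big\{X\in\bigoplus_i\cI\partial_i\ \Big|\ \dv X\in\cI\Big\},\qquad \fa_S=\fa_W\cap S(n).
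\]

\begin{lemma}\label{lower}
The subspaces $\fa_W$ and $\fa_S$ are abelian subalgebras, of dimensions $n2^{n-1}-c_n$ and $(n-1)2^{n-1}-c_n+1$.
\end{lemma}

\noindent{\bf Proof.}
By \eqref{div}, every $X\in\fa_W$ annihilates $\cI$, which contains the coefficients of every $Y\in\fa_W$. So $[X,Y]=0$.

The space $\dv(\bigoplus_i\cI\partial_i)$ is spanned by the $\xi_J$ such that $\xi_l\xi_J$ is a nonzero element of $\cI$ for some $l$. These are the $2^{n-1}-1$ monomials of $\cI$ other than $\xi_{[n]}$, and the monomials with $|J\cap[p]|=(p-1)/2$. There are $2^{n-p}c_p=c_n$ monomials of the second kind. Both dimensions follow.
\hfill$\square$

\medskip
For the upper bounds we use the action of $GL(n)$, and the Borel subgroup $B$ whose Lie algebra is spanned by the $\xi_i\partial_j$, $i\le j$. For $K\subset[n]$ identify $\C^K$ with the space of all $h=\sum_{l\in K}h_l\xi_l\partial_l$. Put $h_l=0$ for $l\notin K$, and write $h(I)=\sum_{l\in I}h_l$ and $\tr h=h(K)$. As in \cite{GY}, the weight spaces of the diagonal torus in $W(n)$ are of two kinds:
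\[
\C x_{I,j},\ \text{ where } x_{I,j}=\xi_I\partial_j,\ j\notin I,\qquad\text{and}\qquad \xi_{K^c}\,\C^K,\ K\ne\emptyset.
\]
We have $\dv x_{I,j}=0$ and $\dv(\xi_Jh)=\pm(\tr h)\xi_J$ for $h\in\C^{J^c}$. If $I\cap J=\emptyset$, $h\in\C^{J^c}$ and $h'\in\C^{I^c}$, then
\begin{align}
[x_{I,j},x_{J,k}]&\ne0&&\text{if } j\in J,\label{B1}\\
[\xi_Jh,x_{I,j}]&=(h(I)-h_j)\,\xi_J\xi_I\partial_j&&\text{if } I\cup J\cup\{j\}=[n],\label{B2}\\
[\xi_Jh,\xi_Ih']&=\xi_J\xi_I\big(h(I)h'-h'(J)h\big).\label{B3}
\end{align}
In \eqref{B1} the coefficient of $\partial_k$ is $\xi_I\,\partial_j\xi_J\ne0$. In \eqref{B2} the case $j\in J$ is allowed. Then $I=J^c$, and the term $\xi_I(\partial_j\xi_J)h$ vanishes because $\xi_Ih=0$.

Let $\fa$ be a $B$-stable abelian subalgebra of $W(n)$. It is the sum of its weight spaces. For nonempty $K\subset[n]$ define
\begin{gather*}
R(K)=\{j\in K\mid x_{K\setminus\{j\},j}\in\fa\},\\
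L(K)=\{h\in\C^K\mid\xi_{K^c}h\in\fa\},\qquad L_0(K)=\{h\in L(K)\mid\tr h=0\},
\end{gather*}
and let
\[
\cA=\{K\ne\emptyset\mid R(K)=K\},\qquad\cB=\{K\ne\emptyset\mid L(K)\ne L_0(K)\}.
\]
Then
\begin{equation}\label{dims}
\dim(\fa\cap S(n))=\sum_{K\ne\emptyset}\big(|R(K)|+\dim L_0(K)\big),\qquad \dim\fa=\dim(\fa\cap S(n))+|\cB|.
\end{equation}
Formula \eqref{B2} gives
\begin{equation}\label{trace}
\tr h=2h_j\quad\text{for all } h\in L(K),\ j\in R(K).
\end{equation}
So the elements of $L_0(K)$ are supported on $K\setminus R(K)$. Therefore the $K$-th summand in \eqref{dims} equals $|K|$ for $K\in\cA$, and is at most $|K|-1$ for $K\notin\cA$. Call $K$ \emph{deficient} if this summand is at most $|K|-2$, and let $e$ be the number of deficient sets. Summing over $K$, we obtain
\begin{equation}\label{count}
\dim(\fa\cap S(n))\le n2^{n-1}-2^n+1+|\cA|-e .
\end{equation}

\begin{lemma}\label{shift}
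(i) If $x_{I,j}\in\fa$, $l>j$ and $l\notin I$, then $x_{I,l}\in\fa$.

(ii) If $j\in R(K)$, $l>j$ and $l\in K$, then $l\in R(K)$.
\end{lemma}

\noindent{\bf Proof.}
The operator $E=\ad(\xi_j\partial_l)$ preserves $\fa$. In (i), $Ex_{I,j}=-x_{I,l}$. In (ii), put $I'=K\setminus\{j,l\}$. Then $E(\xi_{I'}\xi_l\partial_j)=\xi_{I'}(\xi_j\partial_j-\xi_l\partial_l)$ and $E^2(\xi_{I'}\xi_l\partial_j)=-2\xi_{I'}\xi_j\partial_l$.
\hfill$\square$

\begin{lemma}\label{three}
If $\partial_n\notin\fa$, then $\cA$ is $3$-intersecting.
\end{lemma}

\noindent{\bf Proof.}
By Lemma \ref{shift}(i) no $\partial_j$ lies in $\fa$, so every member of $\cA$ has at least two elements. Let $K,K'\in\cA$, possibly equal.

\medskip\noindent{\it Case 1: $|K\cap K'|=1$ or $2$.}
Choose $j\in K\cap K'$ and $k\in K'\setminus\{j\}$ with $K\cap K'\subset\{j,k\}$. The sets $K\setminus\{j\}$ and $K'\setminus\{k\}$ are disjoint, and the second one contains $j$. By \eqref{B1} the elements $x_{K\setminus\{j\},j}$ and $x_{K'\setminus\{k\},k}$ of $\fa$ do not commute, a contradiction.

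\medskip\noindent{\it Case 2: $K\cap K'=\emptyset$.}
We may assume that $l=\max(K\cup K')$ lies in $K'$. Choose $j\in K$ and $k\in K'\setminus\{l\}$. By Lemma \ref{shift}(i), $x_{K\setminus\{j\},l}\in\fa$. By \eqref{B1} it does not commute with $x_{K'\setminus\{k\},k}\in\fa$, again a contradiction.
\hfill$\square$

\medskip
The family $\cB$ may contain a set together with its complement. The next lemma shows that every such pair is paid for by a deficient set.

\begin{lemma}\label{pairs}
If $[n]\notin\cB$, then $|\cB|\le2^{n-1}-1+e$.
\end{lemma}

\noindent{\bf Proof.}
The nonempty proper subsets of $[n]$ form $2^{n-1}-1$ complementary pairs $\{K,J\}$, which we label so that $n\in J$. It suffices to show that if $K,J\in\cB$, then $M=K\cup\{n\}$ is deficient, because $M$ determines the pair.

Choose $h\in L(K)$ and $h'\in L(J)$ with nonzero traces. Thus $\xi_Jh$ and $\xi_Kh'$ lie in $\fa$. By \eqref{B2},
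\[
[\xi_Jh,x_{K,n}]=(\tr h)\,\xi_J\xi_K\partial_n\ne0 .
\]
So $n\notin R(M)$, and $R(M)=\emptyset$ by Lemma \ref{shift}(ii).

Now let $g\in L_0(M)$ and $J'=J\setminus\{n\}$, so that $\xi_{J'}g\in\fa$. Multiplication by $\xi_{J'}\xi_K$ annihilates $\xi_l\partial_l$ for $l\ne n$. Since $g(K)=-g_n$, formula \eqref{B3} gives
\[
0=[\xi_{J'}g,\xi_Kh']=\big(g(K)h'_n-h'(J')g_n\big)\,\xi_{J'}\xi_K\xi_n\partial_n=-g_n(\tr h')\,\xi_{J'}\xi_K\xi_n\partial_n .
\]
Hence $g_n=0$. So $L_0(M)$ lies in the traceless part of $\C^K$, and $\dim L_0(M)\le|M|-2$.
\hfill$\square$

\begin{theorem}\label{thm-WS}
$\ab(W(n))=n2^{n-1}-c_n$ for $n\ge2$, and $\ab(S(n))=(n-1)2^{n-1}-c_n+1$ for $n\ge3$.
\end{theorem}

\noindent{\bf Proof.}
The lower bounds are given by Lemma \ref{lower}. We prove the upper bounds by induction on $n$. The initial cases are $W(2)\cong\fsl(2|1)$ and $S(3)\cong\spe(3)$, see \cite{K}, and they follow from Theorems \ref{thm-sl} and \ref{thm-spe}. Let $\g_n$ be $W(n)$ with $n\ge3$, or $S(n)$ with $n\ge4$. By Lemma \ref{borel} it is enough to consider a $B$-stable abelian subalgebra $\fa\subset\g_n$.

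\medskip\noindent{\it Case 1: $\partial_n\in\fa$.}
Then $\fa$ lies in the centralizer of $\partial_n$. This is the semidirect sum of $\g_{n-1}$ and the ideal $\Lambda(\xi_1,\dots,\xi_{n-1})\partial_n$. So $\dim\fa\le\ab(\g_{n-1})+2^{n-1}$. By induction, the claimed value exceeds this number by
\[
(n-1)2^{n-2}-(c_n-c_{n-1})\ \text{ for } W(n),\qquad (n-2)2^{n-2}-(c_n-c_{n-1})\ \text{ for } S(n).
\]
Both differences are positive, because $c_n-c_{n-1}\le c_{n-1}\le2^{n-2}$.

\medskip\noindent{\it Case 2: $[n]\in\cB$.}
Then $\g_n=W(n)$, and $\fa$ contains a nonzero $h\in\C^{[n]}$. If $h_i\ne h_j$ with $i<j$, then $\xi_i\partial_j\in\fa$ by $B$-stability, and this element does not commute with $h$. So $h$ is a multiple of $\sum_l\xi_l\partial_l$, and $\fa\subset W^1$. Thus $\dim\fa\le n^2\le n2^{n-1}-c_n$. The last inequality is strict for $n\ge4$.

\medskip\noindent{\it Case 3: $\partial_n\notin\fa$ and $[n]\notin\cB$.}
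By Lemma \ref{three} and Theorem \ref{KK}(i), $|\cA|\le2^{n-1}-c_n$. For $S(n)$ the bound now follows from \eqref{count}. For $W(n)$, combining \eqref{dims}, \eqref{count} and Lemma \ref{pairs} gives
\[
\dim\fa\le(n-1)2^{n-1}+|\cA|\le n2^{n-1}-c_n .
\]
\hfill$\square$

\medskip
\noindent{\bf Proof of Theorem \ref{unique}.}
Let $n=2k+1\ge5$, and let $\g$ be $W(n)$ or $S(n)$. In this case
\[
\fa_S=\bigoplus_{d\ge k+1}S^d,\qquad\fa_W=S^{k+1}\oplus\bigoplus_{d\ge k+2}W^d .
\]
Write $\fa_\g$ for the one which corresponds to $\g$.

First let $\fa$ be $B$-stable of dimension $\ab(\g)$. The inequalities in Cases 1 and 2 above are strict. So we are in Case 3, and $|\cA|=2^{n-1}-c_n$. By Theorem \ref{KK}(i), $\cA$ consists of all sets of size at least $k+2$. That is, $x_{I,j}\in\fa$ whenever $|I|\ge k+1$. We draw three consequences.
\begin{itemize}
\item If $1\le|I|\le k$, then $x_{I,j}\notin\fa$, since by \eqref{B1} it does not commute with $x_{I^c,l}$ for $l\in I$. Also $\partial_j\notin\fa$.
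\item If $|K|\ge k+2$, then $L(K)=0$ by \eqref{trace}.
\item If $|K|=k+1$, then $L(K)=L_0(K)$, by \eqref{B2} applied to $x_{K,j}$ with $j\notin K$.
\end{itemize}
Hence $\fa\subset\fa_\g$, and $\fa=\fa_\g$ by dimension.

Now let $\fc$ be any abelian subalgebra of dimension $\ab(\g)$. The lowest degree components of its elements span a graded abelian subalgebra $\gr\fc$ of the same dimension. By Lemma \ref{borel} and the previous paragraph, $\gr\fc$ has the same dimension as $\fa_\g$ in every degree. Therefore
\[
\fc=U\oplus\bigoplus_{d\ge k+2}(\g\cap W^d),\qquad U\subset\g\cap W^{k+1},\quad\dim U=\dim S^{k+1}.
\]
For $\g=S(n)$ this completes the proof.

For $\g=W(n)$, put $D=\dv U\subset\Lambda^k$. Then $U\cap S^{k+1}$ has codimension $\dim D$ in $S^{k+1}$. Let $X\in U$ and $Y=\sum g_j\partial_j\in U\cap S^{k+1}$. Since $\Lambda^{2k+2}=0$, formula \eqref{div} shows that the coefficient of $\partial_j$ in $[X,Y]$ is $\pm g_j\dv X$. So $g_jD=0$ for all $j$.

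The map $S^{k+1}\to\Lambda^{k+1}\oplus\Lambda^{k+1}$, $Y\mapsto(g_1,g_2)$, is onto. Indeed, for $j\in\{1,2\}$ and $|I|=k+1$, use $x_{I,j}$ if $j\notin I$. If $j\in I$, use $\xi_{I\setminus\{j\}}(\xi_j\partial_j-\xi_l\partial_l)$ with $l\notin I\cup\{1,2\}$. Such an $l$ exists because $k\ge2$. The product pairing of $\Lambda^{k+1}$ with $\Lambda^k$ is nondegenerate. So the conditions $g_1D=g_2D=0$ define a subspace of codimension $2\dim D$ in $S^{k+1}$. Thus $\dim D\ge2\dim D$, which gives $D=0$ and $U=S^{k+1}$.
\hfill$\square$

\subsection{$\g=S'(n)$.}
Let $n\ge4$ be even. The superalgebra $S'(n)$ is spanned by the $S^d$ with $d\ge1$ and the derivations $(1-\xi_{[n]})\partial_i$.

\begin{theorem}\label{thm-Sprime}
$\ab(S'(n))=\ab(S(n))$.
\end{theorem}

\noindent{\bf Proof.}
Passing to lowest degree components turns an abelian subalgebra of $S'(n)$ into an abelian subalgebra of $S(n)$ of the same dimension. Conversely, $\fa_S\subset\bigoplus_{d\ge1}S^d\subset S'(n)$.
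\hfill$\square$

\subsection{$\g=H(n)$.}\label{H}
Let $V$ be a space of dimension $n\ge5$ with a nondegenerate symmetric bilinear form. The form extends to a Poisson superbracket on $\Lambda=\Lambda(V)$, with $\{u,v\}=(u,v)$ for $u,v\in V$. If $\xi_1,\dots,\xi_n$ is an orthonormal basis, then
\begin{equation}\label{poisson}
\{\xi_I,\xi_J\}=\pm\xi_{I\triangle J}\ \text{ if } |I\cap J|=1,\qquad\{\xi_I,\xi_J\}=0\ \text{ otherwise.}
\end{equation}
We have $H(n)=\Lambda^{\le n-1}/\C$, which we identify with $\bigoplus_{k=1}^{n-1}\Lambda^k$. Also $\Lambda^2\cong\so(V)$.

Let $\int f$ denote the coefficient of $\xi_{[n]}$ in $f$. By \eqref{poisson}, $\int$ vanishes on all brackets. If $\{f,g\}=0$, then $\{f,\varphi g\}=\{f,\varphi\}g$. So for homogeneous elements
\begin{equation}\label{inv}
\{f,g\}=0\quad\Longrightarrow\quad\int\{\varphi,f\}\,g=0\ \text{ for all }\varphi\in\Lambda .
\end{equation}

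Here we need a larger solvable group than before. Let $B$ be generated by a Borel subgroup of $SO(V)$, the torus which acts on $\Lambda^k$ by $t^{k-2}$, and the automorphisms $\exp\{\varphi,\cdot\}$ with $\varphi$ even of degree at least $4$. The last ones generate a normal unipotent subgroup, so $B$ is connected and solvable. A $B$-stable subspace $\fa\subset H(n)$ is graded, $\fa=\bigoplus\fa_k$. It is stable under a Borel subalgebra $\fb$ of $\so(V)$, and $\{\Lambda^4,\fa\}\subset\fa$.

The following proposition is proved in the Appendix.

\begin{proposition}\label{product}
Let $\fa$ be a $B$-stable abelian subalgebra of $H(n)$ with $\fa_1=0$. If $f\in\fa_k$, $g\in\fa_l$, and $k+l$ equals $n-1$ or $n$, then $fg=0$.
\end{proposition}

\begin{theorem}\label{thm-H}
$\ab(H(n))=2^{n-1}-c_{n-1}-1$ for $n\ge5$.
\end{theorem}

\noindent{\bf Proof.}
By \eqref{poisson}, the monomials $\xi_I$ with $I\ne[n]$ in the family \eqref{K2} span an abelian subalgebra of the stated dimension. For the upper bound, let $\fa$ be a $B$-stable abelian subalgebra.

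\medskip\noindent{\it Case 1: $\fa_1\ne0$.}
Then $\fa$ contains the highest weight vector $\eta$ of $V$, which is isotropic. Hence $\fa$ contains $\{\Lambda^4,\eta\}=\Lambda^3(\eta^\perp)$.

If $n\ge6$, then $\eta^\perp$ contains orthonormal vectors $u_1,\dots,u_4$. We get $\{u_1u_2u_3,u_1u_4\eta\}=\pm u_2u_3u_4\eta\ne0$, a contradiction.

Let $n=5$. A vector commuting with $\Lambda^3(\eta^\perp)$ is a multiple of $\eta$, so $\dim\fa_1=1$. Next, $\dim\fa_2\le\ab(\so(5))=3$. Since $\fa_3$ and $\fa_4$ commute with $\eta$, they lie in $\Lambda(\eta^\perp)$, and their dimensions are at most $4$ and $1$. Thus $\dim\fa\le9=2^4-c_4-1$.

\medskip\noindent{\it Case 2: $\fa_1=0$.}
No nonzero constants can occur as brackets, so $\{\fa,\fa\}=0$ in $\Lambda$. Order the monomials $\xi_I$ by $w(I)=\sum_{i\in I}2^i$. Let $\cF$ be the family of all $I$ such that $\xi_I$ is the leading monomial of a homogeneous element of $\fa$. Then $|\cF|=\dim\fa$.

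Let $\xi_I$ and $\xi_J$ be the leading monomials of homogeneous $f,g\in\fa$. Suppose that $|I\triangle J|\ge n-1$. There are two possibilities.

In the first, $I\cap J=\emptyset$ and $|I|+|J|\ge n-1$. Then $\xi_{I\cup J}$ is the leading monomial of $fg$. This contradicts Proposition \ref{product}.

In the second, $I\cup J=[n]$ and $I\cap J=\{i\}$. A pair of monomials $\xi_{I'}$ of $f$ and $\xi_{J'}$ of $g$ contributes to $\int\{\xi_i,f\}g$ only if
\[
w(I')+w(J')=w([n])+2^i=w(I)+w(J).
\]
This forces $I'=I$ and $J'=J$. So $\int\{\xi_i,f\}g\ne0$, which contradicts \eqref{inv}.

Therefore $|I\triangle J|\le n-2$ for all $I,J\in\cF$. The members of $\cF$ have between $2$ and $n-1$ elements. So $[n]\notin\cF$, and the same inequality holds for the family $\cF\sqcup\{[n]\}$. Theorem \ref{KK}(ii) gives $\dim\fa+1\le2^{n-1}-c_{n-1}$.
\hfill$\square$

\medskip
Theorems \ref{thm-sl}, \ref{thm-osp}, \ref{thm-exc}, \ref{thm-spe}, \ref{thm-psq}, \ref{thm-WS}, \ref{thm-Sprime} and \ref{thm-H} together prove Theorem \ref{main}.

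\begin{remark}
For $\fsl(m|n)$, $\psl(n|n)$, $\osp(2m|2n)$, $D(2,1;\alpha)$, $\spe(n)$ and $\psq(n)$, the extremal subalgebras exhibited above are among the cominuscule nilradicals of \cite{GY}. By the same classification, the largest cominuscule nilradicals of $W(n)$ and $H(n)$ have dimensions $(n-1)2^{n-1}$ and $2^{n-2}$. These are smaller than $\ab(\g)$ for $n\ge3$ and $n\ge5$ respectively.
\end{remark}

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Here we prove Proposition \ref{product}. Note that $k,l\ge2$, and that $\{\fa,\fa\}=0$ in $\Lambda$.

Let $r=\lfloor n/2\rfloor$. Choose a weight basis of $V$ consisting of $\eta_{\pm1},\dots,\eta_{\pm r}$ and, for odd $n$, also $\eta_0$, with $(\eta_i,\eta_j)=\delta_{i,-j}$. The vector $\eta_i$ has weight $\ve_i$, where $\ve_{-i}=-\ve_i$ and $\ve_0=0$. For $i\ge1$ put $h_i=\eta_i\eta_{-i}$. If $f$ has weight $\sum\nu_i\ve_i$, then every $\nu_i$ lies in $\{0,\pm1\}$ and $\{h_i,f\}=\nu_if$.

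We must show that
\[
\int vfg=0,
\]
where $v=1$ if $k+l=n$, and $v$ is any of the $\eta_j$ if $k+l=n-1$. We may assume that $f$ and $g$ are weight vectors, and that the weights of $v$, $f$, $g$ add up to zero. Let $V'=V$ if $v=1$. If $v=\eta_j$, let $V'$ be the orthogonal complement of the span of $\eta_j$ and $\eta_{-j}$. Then $n':=\dim V'\ge3$.

\medskip\noindent{\it Case 1: the weight of $f$ has a coordinate $\nu_i\ne0$ with $\eta_i\in V'$.}
Every monomial of $\{v,f\}$ contains $\eta_i$ or $\eta_{-i}$, so $h_i\{v,f\}=0$. Hence $\{vh_i,f\}=\pm\nu_ivf$, and \eqref{inv} gives $\int vfg=0$.

\medskip\noindent{\it Case 2: $f$, and hence $g$, has weight zero with respect to $\so(V')$.}
Let $x\in\Lambda^2(V')$ and $y\in\fb\cap\so(V')$, and put $F=\{y,f\}\in\fa$. We show that, after interchanging $f$ and $g$ if necessary, either $vfg=0$ or both of the following hold:
\begin{gather}
\int v\,\{x,F\}\,g=0\quad\text{for all such } x, y,\label{A1}\\
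vf=vf'\quad\text{for some } f'\in\Lambda^k(V'),\ \text{ where } 0<k<n'.\label{A2}
\end{gather}

\medskip\noindent{\it Case 2.1: $v=1$.}
Take $f'=f$. Equation \eqref{A1} is \eqref{inv} for the pair $F,g$ with $\varphi=x$.

\medskip\noindent{\it Case 2.2: $v=\eta_0$.}
A homogeneous element of weight zero is a polynomial in the $h_i$, or $\eta_0$ times such a polynomial. So either $vfg=0$, or $f$ and $g$ lie in $\Lambda(V')$. In the latter case take $f'=f$, and note that $k=n'-l<n'$. We have $\{v,F\}=0$, so \eqref{A1} is \eqref{inv} with $\varphi=vx$.

\medskip\noindent{\it Case 2.3: $v=\eta_j$ with $j\ne0$.}
The weights of $f$ and $g$ lie in $\{0,\pm\ve_j\}$ and add up to $-\ve_j$. So we may assume that $f$ has weight $0$ and $g$ has weight $-\ve_j$. Put $h=\eta_j\eta_{-j}$. Then
\[
g=\eta_{-j}g',\qquad f=f'+hf'',\qquad\text{with } g',f',f''\in\Lambda(V').
\]
Since $vh=0$ and $k=n-1-l\le n-3$, condition \eqref{A2} holds.

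The element $\{x,g\}=\eta_{-j}\{x,g'\}$ is annihilated by multiplication by $h$. Hence
\[
\{hx,g\}=x\{h,g\}+h\{x,g\}=-xg .
\]
As $hx\in\Lambda^4$, it follows that $xg\in\fa$. Therefore
\[
0=\{F,xg\}=\{F,x\}g+x\{F,g\}=\{F,x\}g,
\]
which gives \eqref{A1}.

\medskip
To finish, let $\Omega$ be the Casimir element of $\so(V')$ for the trace form. On vectors of weight zero it acts as $2\sum_{\alpha>0}e_{-\alpha}e_\alpha$, for suitably normalized root vectors with $e_\alpha\in\fb$. So \eqref{A1} gives $\int v\,(\Omega f)\,g=0$.

For $n'\ge3$ and $0<k<n'$, the module $\Lambda^k(V')$ is irreducible under $O(V')$ and nontrivial under $\so(V')$. Thus $\Omega$ acts on it by a scalar $\omega\ne0$. Multiplication by $v$ commutes with $\so(V')$, so \eqref{A2} gives
\[
v\,\Omega f=\Omega(vf)=\Omega(vf')=\omega\,vf .
\]
Hence $\int vfg=0$, and Proposition \ref{product} is proved.
\hfill$\square$

\end{document}
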